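\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title[Detecting geometry in nearest neighbor trees]{The sharp threshold for detecting geometry\\ in random nearest neighbor trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
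We study when a growing random tree reveals the space in which it grew. The nearest neighbor tree is obtained by placing $n$ independent uniform points on the $d$-dimensional sphere, one at a time, and joining each to the closest earlier point. It has been expected to behave like the uniform attachment tree when $d$ is large compared to $n$. We prove this and determine how large $d$ has to be.

The transition is sharp and occurs at $d=c_*\log n$, where $c_*=-2/\log(1-\tau_*^2)=12.36\ldots$ and $\tau_*$ is the positive root of $\tau^4+4\tau^3+5\tau^2=1$. If $d\ge(c_*+\e)\log n$, then the total variation distance between the two trees tends to zero, even when all arrival times are observed. If $2\le d\le(c_*-\e)\log n$, then a linear-time test tells them apart from the unlabeled tree alone.
\end{abstract}

\maketitle

\section{Introduction}

Many models of growing networks place their vertices in a hidden space and let proximity decide which links are formed. An observer sees only the links. Before trying to estimate the dimension of the space or the positions of the vertices, one should therefore ask whether the links carry any trace of the space at all. For static random graphs, this is the problem of \emph{testing for high-dimensional geometry} \cite{BDER16}.

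We consider this problem for the nearest neighbor tree, which goes back to Steele \cite{Ste89}. Its counterpart without geometry is the uniform attachment tree. Lichev and Mitsche \cite{LM24} describe uniform attachment heuristically as the nearest neighbor tree of dimension $d=\infty$. Casse \cite{Cas23} observes that the two models should agree on the sphere when the number of vertices is small relative to the dimension, and records the justification of this as an open question. We answer it, and we find the first-order asymptotics of the dimension at which the agreement begins.

\subsection*{The two models}
Let $X_1,\dots,X_n$ be independent uniform points on the unit sphere $\Sp^d\subset\mathbf{R}^{d+1}$. For $k\ge2$, the \emph{parent} $p(k)$ is the index of the point among $X_1,\dots,X_{k-1}$ that is closest to $X_k$. The \emph{nearest neighbor tree} $T_n$ has vertex set $[n]$ and edges $\{k,p(k)\}$. In the \emph{uniform attachment tree} $U_n$, the parents are instead independent, with $p(k)$ uniform on $[k-1]$. Both trees are labeled by arrival time. The positions $X_k$ are never observed.

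\subsection*{The detection problem}
Many familiar statistics cannot separate the two models. In every dimension, each parent in $T_n$ is uniformly distributed, and the whole path from a given vertex to the root has exactly the same law as in $U_n$. We allow the observer to use any statistic.

\begin{defn}
Let $d=d(n)$. The geometry is \emph{detectable} if the total variation distance $\TV(T_n,U_n)$ between the laws of the two trees tends to $1$. It is \emph{lost} if this distance tends to $0$.
\end{defn}

Let $\tau_*=0.3864\ldots$ be the positive root of $\tau^4+4\tau^3+5\tau^2=1$, and set
\[
c_*=\frac{2}{-\log(1-\tau_*^2)}=12.36\ldots
\]
Our main result is that the geometry is lost above dimension $c_*\log n$, in the stronger sense of Kullback--Leibler divergence.

\begin{thm}\label{thm:lost}
Fix $\e>0$. If $d=d(n)\ge(c_*+\e)\log n$, then $\KL(T_n\,\|\,U_n)\to0$ as $n\to\infty$. In particular, $\TV(T_n,U_n)\to0$.
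\end{thm}

The constant cannot be lowered. A \emph{cherry} is a path with two edges, so a tree $T$ contains $\ch(T)=\sum_v\binom{\deg v}{2}$ cherries.

\begin{thm}\label{thm:detect}
Fix $\e>0$, and let $t_n=\E\ch(U_n)-\sqrt n\log^9n$. If $2\le d=d(n)\le(c_*-\e)\log n$, then
\[
\P\{\ch(T_n)\le t_n\}\to1\qquad\text{and}\qquad\P\{\ch(U_n)\le t_n\}\to0 .
\]
\end{thm}

This test runs in linear time and uses neither the labels nor the value of $d$. So the threshold is the same for labeled and unlabeled trees, and unlimited computation does not move it.

Above the threshold, $T_n$ and $U_n$ can be coupled to be equal with probability $1-o(1)$. Every limit law for uniform attachment then holds for $T_n$. So do the asymptotic guarantees and impossibility results for inference from the tree, such as those for root finding \cite{BDL17,ABFKLT24}. Moreover, no test can distinguish two dimensions that are both at least $(c_*+\e)\log n$.

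\subsection{Challenges and proof ideas}

Every edge of $T_n$ certifies that a region is empty: no earlier point lies in the cap centered at $X_k$ with $X_{p(k)}$ on its boundary. Two children of one vertex are therefore constrained to be far apart, and this makes siblings slightly rarer than in $U_n$. To find the size of the effect, let $s$ be the typical inner product along a recent edge, so that $(1-s^2)^{d/2}\approx1/n$. Two independent points that have inner product $s$ with a common parent have inner product at least $s$ with each other with probability roughly
\begin{equation}\label{eq:gamma}
\Big(\frac{1+2s}{(1+s)^2}\Big)^{d/2}\approx n^{-\gamma(s)},\qquad\text{where}\quad
\gamma(s)=\frac{\log\big((1+2s)/(1+s)^2\big)}{\log(1-s^2)} .
\end{equation}
About $n^{1-\gamma(s)}$ cherries are thus missing, while the count fluctuates by about $\sqrt n$. The equation $\gamma(s)=1/2$ gives $s=\tau_*$. There is a competing effect, since an empty cap also removes rivals of the parent. A reflection argument shows that this effect never wins.

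Most of the work is in showing that no other statistic does better. Vertex $m+1$ attaches to $j$ with probability $V_j$, the measure of the Voronoi cell of $X_j$ among the first $m$ points. By the chain rule, it suffices to show that $\E[mV_j-1\mid T_m]$ is polynomially smaller than $m^{-1/2}$ in root mean square. Our bound on $mV_j-1$ itself is only about $m^{-3/8}$. We must therefore show that the tree reveals very little about the fluctuations of the cells.

We first approximate $mV_j-1$ by a sum $F(X_j)=\sum_kH(X_j,X_k)$. We then move the point of evaluation toward the root, one edge at a time. Passing from a vertex $u$ to its parent replaces $F$ by a local average, which shrinks its norm by a constant factor. To justify one such step, we condition on the tree and on all points outside the subtree of $u$. The empty caps of the outside edges confine $X_u$ to an explicit random set. We prove that $X_u$ is nearly uniform on this set, and that averaging over it is nearly a rotation-invariant operation. Near the threshold, the largest error in these approximations is of the size \eqref{eq:gamma}, which is why the two theorems meet.

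\subsection{Related work}

Lichev and Mitsche \cite{LM24} study degrees, heights and the local limit of the nearest neighbor tree on a torus of fixed dimension, and they propose leaf and cherry counts as estimators of the dimension. Casse \cite{Cas23} expresses the limiting mean number of siblings $S_d$ as an integral. He shows that $2-S_d$ has order $d^{-1/2}(\sqrt3/2)^d$ for large $d$, where $2$ is the value for uniform attachment. Our test statistic is the one from these papers, and \eqref{eq:sibling} below is a finite-$n$ form of the starting point of Casse's computation. Both papers send $n\to\infty$ with $d$ fixed. Extrapolating the rate $(\sqrt3/2)^d$ would put the threshold at $\log n/\log(4/3)\approx3.48\log n$, which Theorem~\ref{thm:detect} shows to be too low. We know of no earlier total variation bound for this model in which both $n$ and $d$ grow.

The comparison of random geometric graphs with Erd\H{o}s--R\'enyi graphs began with \cite{DGLU11,BDER16}. For edge density $p$, the threshold $d\asymp(np\log(1/p))^3$ was recently established for all polynomially growing average degrees \cite{DMSWX26b}, following \cite{DMSWX26a,HMS26}. For constant average degree, Liu, Mohanty, Schramm and Yang \cite{LMSY22} show that the geometry is lost when $d\gg\log^{36}n$, while triangles detect it when $d\ll\log^3n$. A tree has no triangles, and by Theorem~\ref{thm:lost} it loses its geometry much earlier. Revealing one vertex at a time and analyzing the posterior law of the hidden points is an established strategy in this literature \cite{BBN20,LMSY22,MWX26,DMSWX26b}, and we follow it. The posterior estimates themselves are specific to the growing tree.

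We use several other known ideas. Regions forbidden by edges were used for inference in nearest neighbor trees by Brandenberger, Marcussen, Mossel and Sudan \cite{BMMS24}, to constrain the arrival order when the positions are known. Here such regions constrain the positions. Our reflection is the classical two-point symmetrization \cite{BT76}. Moments of Voronoi cells are computed through unions of balls as in \cite{DGLW17}, and our linear approximation is a truncated Hoeffding projection \cite{Hoe48}.

\subsection{Notation}

Logarithms are natural, and $c,C$ are positive constants that never depend on $d$. Let $\mu$ be the uniform probability measure on $\Sp^d$. Integrals over the sphere are with respect to $\mu$ unless stated otherwise, and we ignore ties, which have probability zero. We measure distances by volume:
\[
w(x,y)=\mu\{z:\ip{x}{z}\ge\ip{x}{y}\},\qquad B(x,a)=\{y:w(x,y)\le a\}.
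\]
Thus $w$ is symmetric, $w(x,X_1)$ is uniform on $[0,1]$, and $B(x,a)$ is the cap of measure $a$ centered at $x$. We write $w_k=w(X_k,X_{p(k)})$. For every $L>0$,
\begin{equation}\label{eq:short}
\P\{w_k>L/k\}=(1-L/k)_+^{k-1}\le e^{-L/2}.
\end{equation}

If the cap $\{z:\ip xz\ge s\}$ has measure $a\in(0,1/2]$, then
\begin{equation}\label{eq:cap}
a\le(1-s^2)^{d/2}\le Ca\log(1/a).
\end{equation}
Indeed, $a=c_d\int_s^1(1-t^2)^{d/2-1}\,dt$ with $c_d\asymp\sqrt d$. The substitution $1-t^2=(1-s^2)(1-r^2)$ gives
\[
a=(1-s^2)^{d/2}\,c_d\int_0^1(1-r^2)^{d/2-1}\,\frac rt\,dr,\qquad r\le t\le r+s .
\]
This proves the first inequality, which implies $s^2d\le2\log(1/a)$. Restricting to $r\asymp d^{-1/2}$ gives $a\ge c(1-s^2)^{d/2}/(1+s\sqrt d)$, and the second inequality follows.

The function $\gamma$ in \eqref{eq:gamma} extends continuously to $[0,1]$, with $\gamma(0)=1$ and $\gamma(1)=0$. Since $(1+s)^4(1-s^2)-(1+2s)^2=s^2(1-5s^2-4s^3-s^4)$, we have
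\begin{equation}\label{eq:sign}
\gamma(s)>\tfrac12\ \text{ for } s<\tau_*,\qquad \gamma(s)<\tfrac12\ \text{ for } s>\tau_* .
\end{equation}

We write $\E_k$ and $\P_k$ for conditioning on the first $k$ points. We use Freedman's inequality \cite{Fre75} in the following form. If a martingale starts at $0$, has increments at most $b$, and has conditional variances with sum at most $v$, then it ever reaches $x>0$ with probability at most $\exp(-x^2/(2v+2bx))$. Also, for adapted variables $0\le\zeta_k\le b$,
\begin{equation}\label{eq:adapted}
\P\Big\{\sum_k\zeta_k>2\sum_k\E_{k-1}\zeta_k+\lambda b\Big\}\le e^{-\lambda}.
\end{equation}
This holds because $e^t\le1+2t$ on $[0,1]$, so that $\exp(\sum_{l\le k}(\zeta_l-2\E_{l-1}\zeta_l)/b)$ is a supermartingale.

\subsection{Organization}
Section~\ref{sec:detect} proves Theorem~\ref{thm:detect}. Section~\ref{sec:cells} contains the estimates on caps and Voronoi cells that hold above the threshold, and Section~\ref{sec:lost} uses them to prove Theorem~\ref{thm:lost}. Section~\ref{sec:open} lists some open questions.

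\section{Warm-up: Detection by counting cherries}\label{sec:detect}

In $U_n$, two vertices $2\le i<k$ are siblings with probability $1/(k-1)$. We first show that geometry can only lower this probability.

\begin{lem}\label{lem:sibling}
In $T_n$, for all $d\ge2$ and $2\le i<k\le n$, the deficit $\Delta_{ik}=\frac1{k-1}-\P\{p(i)=p(k)\}$ is nonnegative.
\end{lem}

\begin{proof}
Write $z=X_1$, $y=X_k$, $a=w(y,z)$ and $Q=B(y,a)$. Let $\nu$ be $\mu$ conditioned on the complement of $Q$. We have $p(k)=1$ exactly when $X_2,\dots,X_{k-1}$ avoid $Q$. Given $y$, $z$ and this event, these points are independent with law $\nu$. Writing $a'=w(x,z)$ and using the symmetry among $X_1,\dots,X_{i-1}$, we get
\begin{equation}\label{eq:sibling}
\P\{p(i)=p(k)\}=(i-1)\,\E\Big[(1-a)^{k-2}\int\big(1-\nu(B(x,a'))\big)^{i-2}\,d\nu(x)\Big].
\end{equation}
When $x$ has law $\nu$, the variable $\nu(B(z,a'))$ is uniform on $[0,1]$. Replacing $B(x,a')$ by $B(z,a')$ therefore turns the right side of \eqref{eq:sibling} into $1/(k-1)$.

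Fix $x\notin Q$, and let $\xi\mapsto\xi^*$ be the reflection that exchanges $x$ and $z$. Then
\begin{equation}\label{eq:reflect}
\ip{\xi}{y}-\ip{\xi^*}{y}=\frac{2\ip{\xi}{z-x}\ip{y}{z-x}}{|z-x|^2}.
\end{equation}
The reflection exchanges the caps $B(z,a')$ and $B(x,a')$ and preserves their intersection. If $\xi\in B(z,a')\setminus B(x,a')$, then both $\xi$ and $y$ are closer to $z$ than to $x$. Hence \eqref{eq:reflect} is nonnegative, and $\xi^*\in Q$ implies $\xi\in Q$. It follows that
\begin{equation}\label{eq:gain}
\begin{split}
(1-a)\big(\nu(B(x,a'))-\nu(B(z,a'))\big)&=\mu(B(z,a')\cap Q)-\mu(B(x,a')\cap Q)\\
&=\mu\{\xi\in B(z,a')\setminus B(x,a'):\xi\in Q,\ \xi^*\notin Q\}.
\end{split}
\end{equation}
This is nonnegative, which proves the lemma.
\end{proof}

Because there is no cancellation, any family of configurations gives a lower bound on the deficit. We use those in which $z$, $y$ and $\xi$ form a nearly equilateral triangle.

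\begin{lem}\label{lem:deficit}
Let $\theta$ be the angular radius of a cap of measure $1/n$, and suppose that $s=\cos\theta\ge\tau_*$. For large $n$ and $n/2\le i<k\le n$, we have $\Delta_{ik}\ge c\,d^{-4}n^{-1-\gamma(s)}$.
\end{lem}

\begin{proof}
Keep the notation above and fix $z$. Call a triple $(x,y,\xi)$ \emph{good} if $a,a'\le2/n$, $x\notin Q$, and $\xi$ belongs to the last set in \eqref{eq:gain}. By \eqref{eq:sibling}, \eqref{eq:gain} and the mean value theorem,
\begin{equation}\label{eq:good}
\Delta_{ik}\ge cn^2\,\mu^{\otimes3}\{\text{good triples}\}.
\end{equation}

\textsc{The configurations.} Let $\kappa=\kappa_0/d$ for a small absolute constant $\kappa_0$, and let $\phi_0=\arccos(s/(1+s))\in[\pi/3,\pi/2]$. Describe $y,x,\xi$ by their angular distances $\alpha,\beta,\chi$ from $z$ and their unit tangent directions $u_y,u_x,u_\xi$ at $z$. We require that
\begin{gather*}
\alpha,\beta\in[\theta,(1+\kappa)\theta],\qquad\chi\in[(1-\kappa)\theta,\theta],\\
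\angle(u_y,u_\xi)\in[\phi_0-7\kappa,\phi_0-6\kappa],\qquad\ip{u_x}{u_y}\le0,\qquad\ip{u_x}{u_\xi}\le0 .
\end{gather*}

\textsc{Their probability.} The measure of a cap is a convex function of its angular radius on $[0,\pi/2]$. So each of the three conditions on a distance has probability at least $\kappa/n$. The angle between $u_y$ and $u_\xi$ has density at least $\pi^{-1}\sin^{d-2}\phi$, and $\sin^2\phi_0=(1+2s)/(1+s)^2$. By \eqref{eq:cap}, the condition on this angle has probability at least
\[
c\kappa\sin^d\phi_0=c\kappa(1-s^2)^{\gamma(s)d/2}\ge c\kappa n^{-\gamma(s)}.
\]
As the angle is acute, the two conditions on $u_x$ hold with conditional probability at least $1/4$. In total, the configurations have measure at least $c\kappa^4n^{-3-\gamma(s)}$.

\textsc{They are good.} Since $\sin(\lambda t)\le\lambda\sin t$ for $\lambda\ge1$ and $0\le t\le\pi/2$, we have $a,a'\le(1+\kappa)^d/n\le2/n$. For small $\kappa_0$, the cosines of $\alpha,\beta,\chi$ are at least $1/3$. The conditions on $u_x$ give
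\[
\ip xy\le\cos\alpha\cos\beta,\qquad\ip x\xi\le\cos\beta\cos\chi .
\]
Hence $x\notin Q$ and $\xi\notin B(x,a')$. Also $\xi\in B(z,a')$, because $\chi\le\beta$.

Two points at distance $\theta$ from $z$, in directions that form an angle $\phi$, are at a distance $\ell(\phi)$ given by $\sin(\ell/2)=\sin\theta\sin(\phi/2)$. We have $\ell(\phi_0)=\theta$, and $\ell'=\sin\theta\cos(\phi/2)/\cos(\ell/2)\in[\theta/3,\theta]$ on $[0,\phi_0]$. By the triangle inequality, the distance from $\xi$ to $y$ lies in $[(1-9\kappa)\theta,\theta]$. Thus $\xi\in Q$ and $\ip\xi y\le\cos\alpha+20\kappa\theta^2$. Finally, \eqref{eq:reflect} is at least $\cos\chi\cos\alpha\,(1-\cos\beta)\ge c\theta^2$. For small $\kappa_0$ we get $\ip{\xi^*}{y}<\cos\alpha$, that is, $\xi^*\notin Q$. The lemma now follows from \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
\textsc{Means.} The number of cherries is the number of sibling pairs plus the number of $k\ge2$ with $p(k)\ne1$. The second count has the same mean in both models, since $p(k)$ is uniform in both. Therefore
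\[
\E\ch(U_n)-\E\ch(T_n)=\sum_{2\le i<k\le n}\Delta_{ik}.
\]
Let $s$ be as in Lemma~\ref{lem:deficit}. By \eqref{eq:cap}, $-\log(1-s^2)\ge(2-o(1))/(c_*-\e)$, so $s$ exceeds $\tau_*$ by a fixed amount for large $n$. By \eqref{eq:sign}, $\gamma(s)\le1/2-2\delta'$ for some $\delta'=\delta'(\e)>0$. Since $d=O(\log n)$, Lemmas~\ref{lem:sibling} and~\ref{lem:deficit} show that the two means differ by at least $n^{1/2+\delta'}$ for large $n$.

\textsc{Variances.} Let $L=\log^2n$. For each $i$, the number of $k>i$ with $w(X_k,X_i)\le L/k$ is a sum of independent indicators with mean at most $L\log n$. By \eqref{eq:short} and \eqref{eq:adapted}, the maximum degree of $T_n$ is at most $L^2$ with probability $1-n^{-\omega(1)}$. Resampling $X_l$ can change only the parent of $l$ and the parents of vertices that are children of $l$ before or after the resampling. With probability $1-n^{-\omega(1)}$, it therefore changes $\ch(T_n)$ by $O(L^4)$. The Efron--Stein inequality gives $\operatorname{Var}\ch(T_n)=O(n\log^{16}n)$. The same bound holds for $U_n$, by resampling one parent at a time. Chebyshev's inequality finishes the proof.
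\end{proof}

\section{Caps and Voronoi cells above the threshold}\label{sec:cells}

In this section and the next, $\e>0$ is fixed, $m$ is large in terms of $\e$, and $d\ge(c_*+\e)\log m$. All estimates are uniform over these $d$. Define $\tau_\e<\tau_*$ by $-\log(1-\tau_\e^2)=2/(c_*+\e)$. By \eqref{eq:sign}, there is $\delta\in(0,1/64]$ such that $\gamma\ge1/2+2\delta$ on $[0,\tau_\e]$. Set
\[
L=\log^2m,\qquad q=m^{-1/2-\delta},\qquad\sigma=m^{-3/8},\qquad\sigma_k=\sigma\sqrt{m/k},\qquad\eta_k=\sigma m/k .
\]
An index $k\le m$ is \emph{late} if $k>m\sigma=m^{5/8}$. For late $k$ we have $\sigma\le\sigma_k\le\eta_k\le1$.

We write $f\lesssim g$ if $f\le C(\log m)^Cg$ for some $C=C(\e)$. For example,
\begin{equation}\label{eq:sums}
\sum_{k\le m}\sigma_k\le\sum_{k\le m}\eta_k\lesssim m\sigma .
\end{equation}
A quantity is \emph{negligible} if it is $m^{-\omega(1)}$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Every variable whose moments we estimate is bounded by a fixed power of $m$, so events of negligible probability may be discarded in these estimates.

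A \emph{kernel} is a function $G(x,y)$ of $\ip xy$. Its norm $\|G\|_2=\|G(x,\cdot)\|_{L^2(\mu)}$ does not depend on $x$, and it is \emph{centered} if $\int G(x,\cdot)=0$. For a random variable or vector $Z$, we write $\|Z\|_2=(\E|Z|^2)^{1/2}$.

\subsection{Overlaps of caps}

Let $I_{a,a'}(x,y)=\mu(B(x,a)\cap B(y,a'))$, and let $\Omega_k=k\,I_{L/k,L/k}$. The exact value of $c_*$ enters the proof only through part (ii) of the next lemma.

\begin{lem}\label{lem:overlap}
\textup{(i)} If $1/m\le a,a'\le1/2$, then $\|I_{a,a'}\|_2\lesssim aa'm^{1/8}$.

\textup{(ii)} We have $\|\Omega_m\1\{\Omega_m>q\}\|_2^2\lesssim q^2/m$.
\end{lem}

\begin{proof}
First let $a'=a$, and write $B(x,a)=\{z:\ip xz\ge s\}$. By \eqref{eq:cap}, $s\le\tau_\e$, and in particular $s^2\le5/32$. Let $\rho=\ip xy$. The intersection of the two caps lies in the cap $\{z:\ip{x+y}{z}\ge2s\}$. By \eqref{eq:cap},
\[
I_{a,a}(x,y)\le\bar I(\max(\rho,0)),\qquad\text{where}\quad\bar I(\rho)=\Big(1-\frac{2s^2}{1+\rho}\Big)^{d/2}.
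\]
The function $\bar I$ is increasing, and $\bar I(0)\ge(1-s^2)^{3d/2}\ge m^{-3}$. Any interval $[\rho_0,1]\subseteq[0,1]$ thus splits into $O(\log m)$ intervals on each of which $\bar I$ varies by a factor of at most $2$. Applying \eqref{eq:cap} at their left endpoints gives
\begin{equation}\label{eq:levels}
\|I_{a,a}\1\{\rho\ge\rho_0\}\|_2^2\lesssim\max_{\rho_0\le\rho\le1}f(\rho)^{d/2},\qquad f(\rho)=(1-\rho^2)\Big(1-\frac{2s^2}{1+\rho}\Big)^2 .
\end{equation}
The range $\rho<0$ contributes at most $f(0)^{d/2}$ to $\|I_{a,a}\|_2^2$.

We have $(\log f)'=2/(1+\rho-2s^2)-2/(1-\rho^2)$. So $f$ increases up to the point $\bar\rho$ with $\bar\rho(1+\bar\rho)=2s^2$, and decreases afterwards. Here $\bar\rho\le\min(s,1/4)$, and
\[
f(\bar\rho)=(1+\bar\rho)(1-\bar\rho)^3,\qquad1-s^2=(1-\bar\rho)(1+\bar\rho/2).
\]
The function $3\log(1-\rho)+15\log(1+\rho/2)-4\log(1+\rho)$ is concave on $[0,1/4]$. It vanishes at $0$, and at $1/4$ it equals $\log(3^{33}/(2^{43}5^4))>0$. It is therefore nonnegative at $\bar\rho$, which says that $f(\bar\rho)\le(1-s^2)^{15/4}$. With \eqref{eq:cap}, we obtain $\|I_{a,a}\|_2^2\lesssim a^{15/4}\le a^4m^{1/4}$. For general $a'$, expanding the square and changing the order of integration gives
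\[
\|I_{a,a'}\|_2^2=\iint I_{a,a}\,I_{a',a'}\le\|I_{a,a}\|_2\,\|I_{a',a'}\|_2 .
\]
This proves (i).

For (ii), take $a=L/m$. Since $1-2s^2/(1+s)=(1-s^2)^{1+\gamma(s)}$, we have $m\bar I(s)\lesssim m^{-1/2-2\delta}$, so $m\bar I(s)\le q$ for large $m$. Hence $\Omega_m>q$ forces $\rho>s\ge\bar\rho$. By \eqref{eq:levels}, the quantity in (ii) is $\lesssim m^2f(s)^{d/2}=(1-s^2)^{d/2}(m\bar I(s))^2\lesssim q^2/m$.
\end{proof}

\subsection{Volumes of cells}

In the rest of this section, $Y_1,Y_2,\dots$ are independent uniform points. For a fixed point $x$, let $v_k(x)$ be the measure of the Voronoi cell of $x$ among $x,Y_1,\dots,Y_{k-1}$. Let $\psi_k(x)=kv_k(x)-1$.

\begin{lem}\label{lem:cell}
\textup{(i)} For $m\sigma/2\le k\le m$, we have $\|\psi_k(x)\|_2\lesssim\sigma_k$.

\textup{(ii)} There is a centered kernel $H$ with $|H|\le2q$ and $\|H\|_2\lesssim\sigma/\sqrt m$ such that
\[
\Big\|\psi_m(x)-\sum_{l<m}H(x,Y_l)\Big\|_2\lesssim q .
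\]
\end{lem}

\begin{proof}
For a point $y$, let $w=w(x,y)$ and $B_y=B(y,w)$. Then $v_k(x)=\int\prod_{l<k}\1\{Y_l\notin B_y\}\,d\mu(y)$, which has mean $1/k$. The projection of $\psi_k(x)$ onto a single point is the centered kernel
\[
H_0(x,z)=\E[\psi_k(x)\mid Y_1=z]=k\int(1-w)^{k-2}\big(w-\1\{z\in B_y\}\big)\,d\mu(y).
\]
For a pair $y,y'$, put $w'=w(x,y')$, $\alpha=(1-w)(1-w')$ and $\beta=\mu(B_y\cap B_{y'})-ww'$. A uniform point avoids both caps with probability $\alpha+\beta$. By independence and the orthogonality of the projection,
\begin{align*}
\|\psi_k(x)\|_2^2&=k^2\iint\big[(\alpha+\beta)^{k-1}-\alpha^{k-1}\big],\\
\Big\|\psi_k(x)-\sum_{l<k}H_0(x,Y_l)\Big\|_2^2&=k^2\iint\big[(\alpha+\beta)^{k-1}-\alpha^{k-1}-(k-1)\alpha^{k-2}\beta\big].
\end{align*}
Both $\alpha$ and $\alpha+\beta$ lie in $[0,1-\max(w,w')]$. Up to a negligible error, we may therefore restrict to $y,y'\in B(x,L/k)$. There $|\beta|\le I(y,y')+(L/k)^2$, where $I=I_{L/k,L/k}$. The integral of $I^j$ over such pairs does not depend on $x$, and averaging over $x$ shows that it equals $\iint I^{j+1}$.

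The first bracket is at most $k|\beta|$ in absolute value. By Lemma~\ref{lem:overlap}(i),
\[
\|\psi_k(x)\|_2^2\lesssim k^3\|I\|_2^2+1/k\lesssim m^{1/4}/k=\sigma_k^2 .
\]
The second bracket is at most $k^2\beta^2$. For $k=m$, we use $\Omega_m\le L$ and both parts of Lemma~\ref{lem:overlap} to see that the second squared norm is
\[
\lesssim m\iint\Omega_m^3+m^{-2}\lesssim mq\|\Omega_m\|_2^2+q^2\lesssim qm^{-3/4}+q^2\lesssim q^2 .
\]

It remains to truncate. For $k=m$ we have $H_0=\int g(x,\cdot)-g$, where
\[
g(x,z)=m\int(1-w)^{m-2}\1\{z\in B_y\}\,d\mu(y)\le\Omega_m(x,z)+m^{-\omega(1)} .
\]
Let $g_1=\min(g,2q)$ and $H=\int g_1(x,\cdot)-g_1$. Then $|H|\le2q$ and $\|H\|_2\le\|g\|_2\lesssim m^{-7/8}=\sigma/\sqrt m$. Moreover $0\le g-g_1\le2\Omega_m\1\{\Omega_m>q\}$, so $\|H-H_0\|_2^2\lesssim q^2/m$. Since $H-H_0$ is centered, replacing $H_0$ by $H$ changes the sum by $\lesssim q$ in $L^2$.
\end{proof}

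The typical displacement between vertex $t$ and its parent is described by the Markov kernel
\[
K_t(x,y)=(t-1)(1-w(x,y))^{t-2}.
\]
We write $K_tf(x)=\int K_t(x,y)f(y)\,d\mu(y)$, and we let $K_t$ act on the first variable of a kernel.

\begin{lem}\label{lem:contract}
If $2\le t\le m$ and $\int f=0$, then $\|K_tf\|_{L^2(\mu)}\le\frac12\|f\|_{L^2(\mu)}$.
\end{lem}

\begin{proof}
We use two classical facts \cite[Chapter~2]{AH12}. By the Funk--Hecke formula, $K_t$ multiplies spherical harmonics of degree $\ell$ by $\E P_\ell(\rho)$. Here $P_\ell$ is the Gegenbauer polynomial normalized by $P_\ell(1)=1$, and $\rho$ has the law of $\max_{l<t}\ip{x}{Y_l}$. By Laplace's formula, $P_\ell(\rho)=\E_\zeta(\rho+i\zeta\sqrt{1-\rho^2})^\ell$, where $\zeta$ is a coordinate of a uniform point of $\Sp^{d-1}$. The complex number in this formula has modulus at most $1$. So for $\ell\ge1$, the square of the multiplier is at most $\E\rho^2+1/d$. By \eqref{eq:cap}, $\P\{\rho^2>r\}\le2me^{-dr/2}$, whence $\E\rho^2\le(2\log(2m)+2)/d$. As $d\ge12\log m$, we get $\E\rho^2+1/d\le1/4$ for large $m$.
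\end{proof}

Let $\cG_r$ be the set of kernels $K_{t_r}\cdots K_{t_1}H$ with $t_1,\dots,t_r$ late, so that $|\cG_r|\le m^r$. Every $G\in\cG_r$ is centered and satisfies
\begin{equation}\label{eq:G}
|G|\le2q,\qquad\|G\|_2\lesssim2^{-r}\sigma/\sqrt m .
\end{equation}
By Freedman's inequality, for fixed $G\in\cG_r$, $x\in\Sp^d$ and $k\le m$,
\begin{equation}\label{eq:bernstein}
\Big|\sum_{l\le k}G(x,Y_l)\Big|\lesssim q+2^{-r}\sigma\qquad\text{with probability at least }1-e^{-L^2}.
\end{equation}
The failure probability is small enough for a union bound over all $G\in\cG_r$ with $r\le L$.

\subsection{Inserting a leaf}

Let $t$ be late and let $t-1\le M\le m$. Suppose that we insert a new point into the sequence $Y_1,\dots,Y_M$, directly after $Y_{t-1}$. The new point becomes a leaf with parent $Y_1$ exactly when it lies in
\[
A=\big\{x:\ w(x,Y_1)<w(x,Y_l)\text{ for }2\le l<t,\quad w(x,Y_k)>w_k\text{ for }t\le k\le M\big\},
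\]
where in this subsection $w_k=\min_{l<k}w(Y_k,Y_l)$. The next lemma says that $M\1_A$ acts like $K_t(Y_1,\cdot)$, even on a test function that is built from the same points as $A$.

\begin{lem}\label{lem:insert}
\textup{(i)} We have $\|M\mu(A)-1\|_2\lesssim\eta_t$.

\textup{(ii)} If $G\in\cG_r$ and $F=\sum_{l\le M}G(\cdot,Y_l)$, then $\big\|M\int_AF-K_tF(Y_1)\big\|_2\lesssim q+2^{-r}\sigma\eta_t$.

\textup{(iii)} If $M=t-1$, so that $A$ is a Voronoi cell, then $M\mu(A)\le1+1/\log m$ w.o.p.
\end{lem}

\begin{proof}
\textsc{An interpolation.} Let $B=B(Y_1,L/t)$ and $w=w(\cdot,Y_1)$. The set removed by the $k$th point is $R_k=\{x:w(x,Y_k)\le w(x)\}$ for $2\le k<t$, and $R_k=B(Y_k,w_k)$ for $k\ge t$. Put $A_k=B\setminus(R_2\cup\dots\cup R_k)$ and
\[
\varphi_k=\begin{cases}(t-1)(1-w)^{t-1-k}\,\1_{A_k},&1\le k\le t-1,\\ k\,\1_{A_k},&t-1\le k\le M.\end{cases}
\]
Then $\varphi_1=K_t(Y_1,\cdot)\1_B$ and $\varphi_M=M\1_{A\cap B}$. Both $\int_{B^c}K_t(Y_1,\cdot)$ and $\E\mu(A\setminus B)$ are negligible, so it suffices to compare $\varphi_M$ with $\varphi_1$.

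Let $h_k=w$ for $k<t$, and let $h_k=1/k$ for $k\ge t$. Then $\varphi_k-\varphi_{k-1}=J_k^+-J_k^-$, where
\[
J_k^+=\frac{h_k\,\varphi_{k-1}}{1-h_k},\qquad J_k^-=\frac{\1_{R_k}\varphi_{k-1}}{1-h_k}.
\]
The probability $\P_{k-1}\{x\in R_k\}$ equals $w(x)$ for $k<t$ and $v_k(x)$ for $k\ge t$. Therefore
\begin{equation}\label{eq:increment}
\varphi_k-\varphi_{k-1}=-(J_k^--\E_{k-1}J_k^-)-\1\{k\ge t\}\,\psi_k\1_{A_{k-1}} .
\end{equation}

We bound the two terms. Let $k'=\max(k,t)$. We have $J_k^-\le k'\1_{B\cap R_k}$. The inclusion $B\cap R_k\subseteq B(Y_k,L/k')$ holds always if $k<t$, and w.o.p.\ if $k\ge t$, by \eqref{eq:short}. Lemma~\ref{lem:overlap}(i) gives
\begin{equation}\label{eq:variance}
\E\Big(\int J_k^-\Big)^2\lesssim m^{1/4}/t^2=\eta_t^2/m .
\end{equation}
For $k\ge t$, the function $\psi_k$ is symmetric in $Y_1,\dots,Y_{t-1}$. For fixed $x$, the count $N(x)=\#\{i<t:w(x,Y_i)\le L/t\}$ is $\lesssim1$ w.o.p. By Cauchy--Schwarz and Lemma~\ref{lem:cell}(i),
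\[
\E\Big(\int_B|\psi_k|\Big)^2\le\frac Lt\,\E\int_B\psi_k^2=\frac{L}{t(t-1)}\,\E\int N\psi_k^2\lesssim\frac{\sigma_k^2}{t^2}.
\]
By \eqref{eq:sums}, $\sum_k\sigma_k/t\lesssim\eta_t$. Now let $f_k$ be functions from $\Sp^d$ to the unit ball of a Hilbert space, with $f_k$ determined by $Y_1,\dots,Y_{k-1}$. We use orthogonality for the martingale term of \eqref{eq:increment} and the triangle inequality for the other term. This gives, for every $M'\le M$,
\begin{equation}\label{eq:transform}
\Big\|\sum_{k=2}^{M'}\int(\varphi_k-\varphi_{k-1})f_k\Big\|_2\lesssim\eta_t .
\end{equation}

\textsc{Parts (i) and (iii).} Taking $f_k=1$ proves (i), and also shows that $\|\int\varphi_k\|_2\lesssim1$ for all $k$. For $k<t$, the sequence $\int\varphi_k$ is a martingale that starts at a value at most $1$. Its increments are at most $\int J_k^+\le L^2/t$. In this range \eqref{eq:variance} also holds conditionally on the past, so the conditional variances sum to $\lesssim m^{1/4}/t\le m^{-3/8}$. Freedman's inequality proves (iii).

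\textsc{Part (ii).} Let $F_k=\sum_{l\le k}G(\cdot,Y_l)$. Summation by parts gives
\begin{multline*}
\int(\varphi_M-\varphi_1)F=\sum_{k=2}^M\int(\varphi_k-\varphi_{k-1})F_{k-1}+\sum_{k=2}^M\int(\varphi_{k-1}-\varphi_1)G(\cdot,Y_k)\\
+\sum_{k=2}^M\int(\varphi_k-\varphi_{k-1})G(\cdot,Y_k).
\end{multline*}
In the first sum, we truncate $F_{k-1}$ at the level in \eqref{eq:bernstein}. The error is negligible by Fubini's theorem. By \eqref{eq:transform}, this sum has $L^2$ norm $\lesssim(q+2^{-r}\sigma)\eta_t$.

The second sum is a martingale, because $G$ is centered. The second moment of its $k$th term is
\[
\E\Big\|\int(\varphi_{k-1}-\varphi_1)(x)\,G(x,\cdot)\,d\mu(x)\Big\|_{L^2(\mu)}^2\lesssim\eta_t^2\|G\|_2^2,
\]
by \eqref{eq:transform} in the Hilbert space $L^2(\mu)$. By \eqref{eq:G}, this sum has $L^2$ norm $\lesssim2^{-r}\sigma\eta_t$.

The third sum is at most $2q\sum_k\int(J_k^++J_k^-)$ in absolute value. Since $\varphi_M\ge0$, we have $\sum_k\int J_k^-\le1+\sum_k\int J_k^+$. Finally, $\int J_k^+\le L^2/t$ for $k<t$, and $\int J_k^+=\int\varphi_{k-1}/(k-1)$ for $k\ge t$. Hence $\|\sum_k\int J_k^+\|_2\lesssim1$, and the third sum has $L^2$ norm $\lesssim q$.
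\end{proof}

\section{Loss of geometry above the threshold}\label{sec:lost}

We now return to the points $X_1,\dots,X_m$ and their tree $T_m$. From here on, $v_k$ and $\psi_k$ are defined from these points. Let $V_j$ be the measure of the Voronoi cell of $X_j$ among $X_1,\dots,X_m$. Theorem~\ref{thm:lost} will follow from the next bound.

\begin{prop}\label{prop:main}
We have $\sum_{j\le m}\E\big(\E[mV_j-1\mid T_m]\big)^2\lesssim mq^2+m\sigma^{11/4}\le2m^{-2\delta}$.
\end{prop}

We first collect properties of subtrees. We then describe the law of a subtree given the points outside it, and finally we prove the proposition.

\subsection{Structural properties of subtrees}

Let $D_u$ consist of $u$ and its descendants in $T_m$. For $j\in D_u$, let $|j|_u$ be the graph distance from $j$ to $u$. Note that $D_u\cap[k]$ is determined by the first $k$ points.

The event that the path from $j$ toward the root begins with prescribed vertices $j>j_1>\dots>j_r$ is invariant under permutations of $X_1,\dots,X_{j_r-1}$. Given this event, $p(j_r)$ is therefore uniform. So the path has the same law as in $U_m$ (compare \cite{LM24,Cas23}), which means that
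\begin{equation}\label{eq:line}
\text{for fixed $j$, the events $\{j\in D_u\}$, $u<j$, are independent with probabilities $1/u$.}
\end{equation}

\begin{lem}\label{lem:structure}
The following event $\cE$ holds w.o.p.
\begin{enumerate}
\item[(a)] For all $k\ge2$, $w_k\le L/k$.
\item[(b)] The tree has height at most $L$, and every vertex has at most $L$ late children.
\item[(c)] For all late $u$ and all $k\in[u,m]$,
\[
|D_u\cap[k]|\lesssim k/u\qquad\text{and}\qquad\sum_{j\in D_u}4^{-|j|_u}\lesssim(m/u)^{1/4}\le\sigma^{-1/4}.
\]
\end{enumerate}
Properties \textup{(b)} and \textup{(c)} also hold w.o.p.\ in $U_m$.
\end{lem}

\begin{proof}
Part (a) is \eqref{eq:short}. By \eqref{eq:line}, $\E\,2^{|j|_1}=j$, which gives the bound on the height. Put $\lambda=1+1/\log m$. By Lemma~\ref{lem:insert}(iii), w.o.p.
\begin{equation}\label{eq:rate}
\P_{k-1}\{p(k)=i\}\le\frac{\lambda}{k-1}\qquad\text{for all late $k$ and all $i<k$.}
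\end{equation}
Together with \eqref{eq:adapted}, this bounds the number of late children.

For (c), fix $u$ and $\beta\in\{1,1/4\}$. Let $W_k=\sum_{j\in D_u\cap[k]}\beta^{|j|_u}$ and $\pi_k=\prod_{l=u}^{k-1}(1+\beta\lambda/l)\asymp(k/u)^\beta$. The increments of $W_k$ lie in $[0,1]$. As long as \eqref{eq:rate} holds, their conditional means are at most $\beta\lambda W_{k-1}/(k-1)$. Stop $W_k/\pi_k$ when it exceeds $L$, or just before a step at which \eqref{eq:rate} fails. The stopped process is a supermartingale that starts at $1$. Its martingale part has increments at most $1$, and its conditional variances sum to at most $\sum_{k>u}2L/((k-1)\pi_k)=O(L)$. By Freedman's inequality, it exceeds $L$ with probability at most $e^{-cL}$.

In $U_m$, both \eqref{eq:line} and \eqref{eq:rate} hold, so the same proof applies.
\end{proof}

The next lemma shows that a subtree is well spread out on the sphere. Two generations of averaging are enough for our purposes.

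\begin{lem}\label{lem:spread}
Let $u$ be late and $k\in[u,m]$. Let $f\ge0$ be a function on $\Sp^d$ that is determined by $X_1,\dots,X_u$. Suppose that $\sup f\le\alpha_\infty$ and $\|f\|_{L^2(\mu)}\le\alpha_2$ for deterministic $\alpha_\infty,\alpha_2$. Then on $\cE$, outside an event of probability $2e^{-L^2}$,
\[
S(f):=\sum_{j\in D_u\cap[k]}f(X_j)\lesssim\alpha_\infty+\frac ku\,m^{1/8}\alpha_2 .
\]
\end{lem}

\begin{proof}
Define $\Lambda f(x)=\sum_{u<l\le m}\int_{B(x,L/l)}f$, so that $\sup\Lambda f\lesssim\alpha_\infty$. For $u<l\le k$, let $\zeta_l=f(X_l)\1\{l\in D_u,\ w_l\le L/l\}$. Then
\[
\E_{l-1}\zeta_l\le\sum_{i\in D_u\cap[l-1]}\int_{B(X_i,L/l)}f .
\]
Hence $\sum_l\E_{l-1}\zeta_l\le S(\Lambda f)$. By \eqref{eq:adapted}, on $\cE$ and outside an event of probability $e^{-L^2}$,
\[
S(f)\le(1+L^2)\alpha_\infty+2S(\Lambda f).
\]
Applying this to $\Lambda f$ as well gives $S(f)\lesssim\alpha_\infty+S(\Lambda^2f)$. By Cauchy--Schwarz and Lemma~\ref{lem:overlap}(i),
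\[
\Lambda^2f(x)=\sum_{u<l,l'\le m}\int I_{L/l,L/l'}(x,\cdot)\,f\lesssim m^{1/8}\alpha_2
\]
for every $x$. The bound on $|D_u\cap[k]|$ in Lemma~\ref{lem:structure}(c) completes the proof.
\end{proof}

\subsection{Resampling a subtree}

Fix a late vertex $u$. The \emph{shape} at $u$ consists of the set $D=D_u$ and the parents $(p(b))_{b\in D}$, including $p(u)$. Let $O=[m]\setminus D$ and $M=|O|$, and note that $[u-1]\subseteq O$. Given a shape and a vertex $b\in D$, define
\begin{multline*}
A_b=\Big\{x:\ w(x,X_{p(b)})<w(x,X_l)\text{ for all }l<b,\ l\ne p(b),\\
\text{and }w(x,X_k)>\min_{l\in O,\,l<k}w(X_k,X_l)\text{ for all }k\in O,\ k>b\Big\}.
\end{multline*}
The first condition gives $b$ its prescribed parent. The second keeps $b$ out of the empty caps of later outside vertices. So the points produce the given shape if and only if $X_b\in A_b$ for all $b\in D$. The set $A_b$ depends only on the outside points and on the points that precede $b$.

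\begin{defn}
Let $P_u$ be the joint law of the shape at $u$ and the points $X_1,\dots,X_m$. The \emph{resampled law} $\widetilde P_u$ is generated as follows. Draw the shape at $u$ from $U_m$. Draw $(X_k)_{k\in O}$ independently and uniformly. Then, for $b\in D$ in increasing order, draw $X_b$ uniformly from $A_b$, or from $\Sp^d$ if $\mu(A_b)=0$.
\end{defn}

\begin{lem}\label{lem:resample}
We have $\sum_{u\textup{ late}}\TV(P_u,\widetilde P_u)\lesssim m\sigma$.
\end{lem}

\begin{proof}
\textsc{The likelihood ratio.} In $U_m$, a given shape has probability
\[
\prod_{b\in D}\frac1{b-1}\prod_{k\in O,\,k>u}\frac{|O\cap[k-1]|}{k-1}=\frac{(M-1)!}{(m-1)!}\ge m^{-|D|},
\]
because the numerators in the second product run through $u-1,\dots,M-1$. With respect to counting measure times $\mu^{\otimes m}$, the density of $P_u$ is $\prod_{b\in D}\1\{X_b\in A_b\}$. So $P_u$-almost surely, the ratio of the density of $P_u$ to that of $\widetilde P_u$ is at most $\prod_{b\in D}m\mu(A_b)$. Since $1-1/t\le\log t\le t-1$, we get
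\begin{equation}\label{eq:tv}
\TV(P_u,\widetilde P_u)\le\E\sum_{b\in D_u}\big(m\mu(A_b)-1\big)_+ .
\end{equation}
This expectation is under the original law, in which the points are independent.

\textsc{Following $A_b$ through time.} Fix $b\ge u$ and work on the event $\{b\in D_u\}$, which is known at time $b$. Let $C_b$ be the Voronoi cell of $X_{p(b)}$ among $X_1,\dots,X_{b-1}$, and let $B_b=B(X_{p(b)},L/b)$. For $b\le k\le m$, set
\[
A_{b,k}=(C_b\cap B_b)\setminus\bigcup_{b<l\le k,\ l\notin D_u}B(X_l,w_l),\qquad Z_k=k\mu(A_{b,k}).
\]
Then $Z_m=m\mu(A_b\cap B_b)$. Since $\E\mu(C_b\setminus B_b)\le(1-L/b)^{b-1}$ is negligible, we may replace $m\mu(A_b)$ by $Z_m$ in \eqref{eq:tv}. We split $Z_m-1$ into the initial value $Z_b-1$, a martingale part and a drift. The increments are
\[
Z_k-Z_{k-1}=\mu(A_{b,k-1})-k\,\mu\big(A_{b,k-1}\cap B(X_k,w_k)\big)\1\{k\notin D_u\}.
\]

\textsc{Initial value and martingale part.} Let $V$ be the measure of the cell of $X_1$ among $b-1$ points. A cell is chosen as $C_b$ with probability equal to its measure. By Cauchy--Schwarz and Lemma~\ref{lem:cell}(i),
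\[
\E|b\mu(C_b)-1|=\E\big[(b-1)V\,|bV-1|\big]\lesssim\sigma_b .
\]
On $\cE$, each $b$ belongs to at most $L+1$ of the sets $D_u$. By \eqref{eq:sums}, the initial values contribute $\lesssim m\sigma$ to the sum of \eqref{eq:tv} over $u$.

As in \eqref{eq:variance}, the conditional variance of $Z_k-Z_{k-1}$ is $\lesssim\eta_b^2/m+k^2\P_{k-1}\{w_k>L/k\}$. Up to a negligible error, the expected absolute value of the martingale part on $\{b\in D_u\}$ is thus $\lesssim\eta_b\,\P\{b\in D_u\}$. By \eqref{eq:line} and \eqref{eq:sums}, these terms also sum to $\lesssim m\sigma$.

\textsc{Drift.} We have $\P_{k-1}\{x\in B(X_k,w_k)\}=v_k(x)$. If $x\in B(X_k,w_k)$, $k\in D_u$ and $w_k\le L/k$, then $X_k\in B(x,L/k)\cap B(X_i,L/k)$ for some $i\in D_u\cap[k-1]$. Therefore
\[
\E_{k-1}(Z_k-Z_{k-1})\le\int_{B_b}\Theta_k+k\,\P_{k-1}\{w_k>L/k\},
\]
where
\[
\Theta_k(x)=|\psi_k(x)|+\max_{u'\text{ late}}\ \sum_{i\in D_{u'}\cap[k-1]}\Omega_k(x,X_i).
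\]
We claim that $\E\Theta_k(x)\lesssim\sigma_k$ for every fixed $x$. The first term is covered by Lemma~\ref{lem:cell}(i). For the second, recall that $\|\Omega_k\|_2\lesssim m^{1/8}/k$. The summands that exceed $\sigma_k$, taken over all $i<k$, have total mean at most $k\|\Omega_k\|_2^2/\sigma_k\lesssim\sigma_k$. For the other summands we apply Lemma~\ref{lem:spread} to $f=\min(\Omega_k(x,\cdot),\sigma_k)$. W.o.p., for all late $u'$, they sum to $\lesssim\sigma_k+m^{1/4}/u'\le\sigma_k+\sigma$. This proves the claim.

For fixed $x$, Lemma~\ref{lem:structure}(b) and \eqref{eq:adapted} show that w.o.p.
\[
\sum_{u\text{ late}}\ \sum_{b\in D_u}\1\{x\in B_b\}\le(L+1)L\cdot\#\{i\le m:w(x,X_i)\le L/i\}\lesssim1 .
\]
By Fubini's theorem, the drifts contribute $\lesssim\sum_{k\text{ late}}\int\E\Theta_k\lesssim m\sigma$ in total.
\end{proof}

\subsection{Upper bound on the divergence}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
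For a kernel $G$, write $F_G=\sum_{k\le m}G(\cdot,X_k)$. By Lemma~\ref{lem:cell}(ii) and the bound $|H(X_j,X_j)|\le2q$, we have $\|mV_j-1-F_H(X_j)\|_2\lesssim q$. So it suffices to prove the proposition with $F_H(X_j)$ in place of $mV_j-1$. By \eqref{eq:bernstein} and a union bound, w.o.p.
\begin{equation}\label{eq:uniform}
|F_G(X_i)|\lesssim q+2^{-r}\sigma\qquad\text{for all $i\le m$, $r\le L$ and $G\in\cG_r$.}
\end{equation}

\textsc{Moving toward the root.} Let $j=j_0>j_1>\cdots$ be the path from $j$ to the root, and let $r_j$ be the number of late vertices on it. For $r\le r_j$ and $u=j_r$, put
\[
G_{u,j}=K_{j_{r-1}}\cdots K_{j_0}H\in\cG_r,
\]
so that $G_{j,j}=H$. Let $j^*=j_{r_j}$ be the first vertex of the path that is not late. Since $K_uF_G=F_{K_uG}$, we have the telescoping identity
\begin{equation}\label{eq:telescope}
F_H(X_j)=F_{G_{j^*,j}}(X_{j^*})+\sum_{u\text{ late}:\ j\in D_u}\big(Y^{\rm in}_{u,j}+Y^{\rm out}_{u,j}\big).
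\end{equation}
Here $Y^{\rm in}_{u,j}$ and $Y^{\rm out}_{u,j}$ are the sums of
\[
G_{u,j}(X_u,X_k)-K_uG_{u,j}(X_{p(u)},X_k)
\]
over $k\in D_u$ and over $k\notin D_u$, respectively. The range of the sum in \eqref{eq:telescope} is determined by $T_m$, and w.o.p.\ it has at most $L$ elements. By Cauchy--Schwarz and Jensen's inequality, it is enough to show that each of
\[
\Sigma_1=\E\sum_jF_{G_{j^*,j}}(X_{j^*})^2,\qquad
\Sigma_2=\E\sum_{u\text{ late}}\sum_{j\in D_u}(Y^{\rm in}_{u,j})^2,\qquad
\Sigma_3=\E\sum_{u\text{ late}}\sum_{j\in D_u}\E[Y^{\rm out}_{u,j}\mid T_m]^2
\]
is $\lesssim mq^2+m\sigma^{11/4}$.

\textsc{The terminal terms.} For late $j$, \eqref{eq:line} gives
\[
\E\,4^{-r_j}\le\prod_{m\sigma<u<j}\Big(1-\frac3{4u}\Big)\le C(m\sigma/j)^{3/4}.
\]
At most $m\sigma$ vertices are not late, so $\sum_j\E\,4^{-r_j}\lesssim m\sigma^{3/4}$. By \eqref{eq:uniform}, $\Sigma_1\lesssim mq^2+m\sigma^{11/4}$.

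\textsc{The inner terms.} For late $u$, $r\le L$ and $G\in\cG_r$, apply Lemma~\ref{lem:spread} with $k=m$ to the function $f=|G(X_u,\cdot)|+|K_uG(X_{p(u)},\cdot)|$. By \eqref{eq:G} and a union bound, w.o.p.
\begin{equation}\label{eq:inner}
|Y^{\rm in}_{u,j}|\lesssim q+2^{-|j|_u}\sigma\eta_u\qquad\text{for all late $u$ and all $j\in D_u$.}
\end{equation}
Lemma~\ref{lem:structure}(c), the bound $\eta_u\le1$ and \eqref{eq:sums} now give
\[
\Sigma_2\lesssim\sum_{u\text{ late}}\Big(\frac muq^2+\sigma^{7/4}\eta_u^2\Big)\lesssim mq^2+m\sigma^{11/4}.
\]

\textsc{The outer terms: change of measure.} Fix a late $u$. Let $\cH$ be the $\sigma$-field generated by the shape at $u$ and the points $(X_k)_{k\in O}$. Under $P_u$, it determines $T_m$. For $j\in D_u$, define
\[
F_j=\sum_{k\in O}G_{u,j}(\cdot,X_k),\qquad Y_j(x)=F_j(x)-K_uF_j(X_{p(u)}),
\]
and set $Y_j=0$ for $j\notin D_u$. The function $Y=(Y_j)_{j\le m}$ takes values in $\mathbf R^m$ and is $\cH$-measurable, and $Y_j(X_u)=Y^{\rm out}_{u,j}$ for $j\in D_u$. Let
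\[
\Gamma_u^2=(\log m)^C\Big(\frac muq^2+\sigma^{7/4}\Big)
\]
for a large constant $C$. Under $P_u$, we have $|Y(X_u)|\le\Gamma_u$ w.o.p., by \eqref{eq:uniform}, \eqref{eq:inner} and Lemma~\ref{lem:structure}(c). Under $\widetilde P_u$, given the shape, the kernels $G_{u,j}$ are fixed and the outside points are independent and uniform. So by \eqref{eq:bernstein} and Lemma~\ref{lem:structure}(c) for $U_m$, for every fixed $x$,
\begin{equation}\label{eq:refbound}
|Y(x)|\le\Gamma_u\quad\text{and}\quad\sum_{j\in D_u}K_uF_j(X_{p(u)})^2\le\Gamma_u^2\qquad\text{w.o.p.\ under }\widetilde P_u .
\end{equation}

Let $\bar Y=Y\1\{|Y|\le\Gamma_u\}$, and write $\widetilde\E$ for expectation under $\widetilde P_u$. Choose versions of $Z=\E[\bar Y(X_u)\mid\cH]$ and $\widetilde Z=\widetilde\E[\bar Y(X_u)\mid\cH]$ that are bounded by $\Gamma_u$ everywhere. With $\TV_u=\TV(P_u,\widetilde P_u)$,
\[
\E|Z|^2=\E\ip{Z}{\bar Y(X_u)}\le\widetilde\E\ip{Z}{\widetilde Z}+2\Gamma_u^2\TV_u\le\tfrac12\widetilde\E|Z|^2+\tfrac12\widetilde\E|\widetilde Z|^2+2\Gamma_u^2\TV_u .
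\]
Since $\widetilde\E|Z|^2\le\E|Z|^2+\Gamma_u^2\TV_u$, we conclude that
\begin{equation}\label{eq:transfer}
\E|Z|^2\le\widetilde\E|\widetilde Z|^2+5\Gamma_u^2\TV_u .
\end{equation}
Up to a negligible error, the contribution of $u$ to $\Sigma_3$ is at most $\E|Z|^2$.

\textsc{The outer terms: averaging.} Under $\widetilde P_u$ and given $\cH$, the point $X_u$ is uniform on $A_u$ whenever $\mu(A_u)>0$. With $\xi=M\mu(A_u)$, we therefore have
\[
\widetilde Z=M\int_{A_u}\bar Y+(1-\xi)\widetilde Z,
\]
and this identity is trivially true when $\mu(A_u)=0$. By \eqref{eq:refbound} and Fubini's theorem, replacing $\bar Y$ by $Y$ in the integral causes a negligible error. For $j\in D_u$,
\[
M\int_{A_u}Y_j=\Big(M\int_{A_u}F_j-K_uF_j(X_{p(u)})\Big)+(1-\xi)K_uF_j(X_{p(u)}).
\]
Condition on the shape, list the $M$ outside points in order, and exchange $X_{p(u)}$ with $X_1$. Then $A_u$ is the set $A$ of Lemma~\ref{lem:insert} with $t=u$. Parts (i) and (ii) of that lemma, together with \eqref{eq:refbound}, give
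\[
\widetilde\E|\widetilde Z|^2\lesssim\widetilde\E\sum_{j\in D_u}\big(q^2+4^{-|j|_u}\sigma^2\eta_u^2\big)+\Gamma_u^2\eta_u^2\lesssim\frac muq^2+\sigma^{7/4}\eta_u^2 .
\]
We substitute this into \eqref{eq:transfer} and sum over $u$. By \eqref{eq:sums} and Lemma~\ref{lem:resample},
\[
\Sigma_3\lesssim\sum_{u\text{ late}}\Big(\frac muq^2+\sigma^{7/4}\big(\eta_u+\TV_u\big)\Big)\lesssim mq^2+m\sigma^{11/4}.
\]
Finally, $mq^2=m^{-2\delta}$ and $m\sigma^{11/4}=m^{-1/32}\le m^{-2\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lost}]
Given $T_m$, vertex $m+1$ attaches to $j$ with probability $\pi_j=\E[V_j\mid T_m]$. By the chain rule and the inequality $\log t\le t-1$,
\[
\KL(T_n\,\|\,U_n)=\sum_{m<n}\E\sum_{j\le m}\pi_j\log(m\pi_j)\le\sum_{m<n}\mathcal R_m,\qquad\mathcal R_m=\frac1m\sum_{j\le m}\E(m\pi_j-1)^2 .
\]
For every $m<n$ we have $d\ge(c_*+\e)\log m$. By Proposition~\ref{prop:main}, there is $m_0=m_0(\e)$ such that $\mathcal R_m\le m^{-1-\delta}$ for $m_0\le m<n$.

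Now fix $m$, and let $n\to\infty$, so that $d\to\infty$. Let $y,y'$ be two further independent uniform points. By Jensen's inequality,
\[
\mathcal R_m\le\E(mV_1-1)^2=m\,\P\{y\text{ and }y'\text{ have the same nearest point among }X_1,\dots,X_m\}-1 .
\]
The $2m$ variables $\sqrt d\,\ip{X_i}{y}$ and $\sqrt d\,\ip{X_i}{y'}$ converge jointly to independent standard Gaussians. Hence the probability tends to $1/m$, and $\mathcal R_m\to0$. Dominated convergence gives $\sum_{m<n}\mathcal R_m\to0$. The statement about total variation follows from Pinsker's inequality.
\end{proof}

\section{Conclusion and open questions}\label{sec:open}

We have shown that the nearest neighbor tree on the sphere turns into the uniform attachment tree at dimension $(c_*+o(1))\log n$, and that counting cherries is optimal to first order. Our theorems do not describe the transition itself.

\medskip
\noindent\textbf{Question 1.} What is the limit of $\TV(T_n,U_n)$ when $d$ is chosen so that the expected number of missing cherries has order $\sqrt n$? How does it change when the labels are removed?

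\medskip
\noindent\textbf{Other spaces.} We used the symmetry of the sphere in the reflection argument and in the overlap estimates. On the flat torus we expect the threshold to be logarithmic as well, with a different constant.

\medskip
\noindent\textbf{Other geometric trees.} The heuristic behind \eqref{eq:gamma} uses only that two neighbors of a vertex cannot be too close to each other. The same constraint holds in a minimum spanning tree. Our proof does not extend directly, because it relies on the arrival order.

\medskip
\noindent\textbf{Question 2.} Let $d\ge(c_*+\e)\log n$. Is the minimum spanning tree of $n$ uniform points on $\Sp^d$ close in total variation to the minimum spanning tree of the complete graph with independent uniform weights?

\end{document}
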